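\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TC}{T_{\mathbb{C}}}
\newcommand{\Wa}{\widetilde{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Segal--Bargmann theorem for arbitrary multiplicities]{The Segal--Bargmann theorem for arbitrary root multiplicities}
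\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat semigroup of the Heckman--Opdam Laplacian on a compact torus, for any root system and any non-negative multiplicities.
First we construct an explicit weight on the complexified torus and prove that it is non-negative.
Then we show that the heat operator is unitary onto the space of holomorphic functions which are square-integrable for this weight.
This extends the radial case of the theorems of Hall and Stenzel beyond symmetric spaces, and it makes the Jack and Heckman--Opdam polynomials orthogonal over the complex torus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and main results}

The Bargmann transform identifies the Schr\"odinger and the holomorphic quantisations of a linear phase space~\cite{Ba}.
It can be written as the heat operator followed by analytic continuation, and in this form it was extended to compact Lie groups by Hall~\cite{Ha} and to compact symmetric spaces by Stenzel~\cite{St}.
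In each case the image consists of all the holomorphic functions on the complexification which are square-integrable for a positive weight.
On radial functions the heat operator only depends on a root system and its multiplicities, and in the theory of Heckman and Opdam the multiplicities vary continuously: they are the coupling constants of the Calogero--Sutherland system.
The weights of Hall and Stenzel, however, are built from a Lie group.
To our knowledge it has remained open whether a positive weight exists when there is no such group.

\vspace{5pt}

In this paper we construct one for every root system, all non-negative multiplicities, and all times.

\vspace{5pt}

Let us fix the setting.
Let $R$ be a crystallographic root system, not necessarily reduced, which spans a Euclidean space $V$ of dimension $n$.
Let $W$ be its Weyl group, $Q^{\vee}$ its coroot lattice, and $R_{+}$ a positive system.
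We consider the tori
\[
	T = iV / 2\pi i Q^{\vee} \subseteq \TC = V_{\C} / 2\pi i Q^{\vee} .
\]
We write $z = y + ix$ with $x,y \in V$, and $dz = dy\,dx$, where $dy$ is the Lebesgue measure and $dx$ the Haar probability measure.
A multiplicity is a $W$-invariant function $k$ on $R$, and we set
\[
	\delta_{k}(z) = \prod_{\alpha \in R_{+}} \Bigl| 2 \sinh \frac{(\alpha,z)}{2} \Bigr|^{2k_{\alpha}} , \qquad \rho = \frac12 \sum_{\alpha \in R_{+}} k_{\alpha} \alpha .
\]
We call a real multiplicity $k$ \emph{admissible} if $\delta_{\min(k,0)}$ is integrable on $T$.
Every $k \geq 0$ is admissible, and so is every constant $k$ for which $\delta_{k}$ is integrable.

Let $L$ be the Heckman--Opdam Laplacian, i.e. the sum of the squares of the Cherednik operators.
It defines a non-negative self-adjoint operator on $\operatorname{L}^{2}(T,\delta_{k})$ (see \S~\ref{sec:transform}).
For $t > 0$ the \emph{Segal--Bargmann transform} $\cB_{t}f$ is the holomorphic extension of $e^{-tL/2}f$ to $\TC$.

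For $k \geq 0$ this transform was studied on $W$-invariant functions by Remling and R\"osler~\cite{RR}, in the work closest to ours.
They realise its image as a Hilbert space of holomorphic functions, with an inner product expressed through generalised translations and the noncompact heat kernel rather than by a weight.
Our first result provides the weight.

\begin{mainthm}[\S~\ref{sec:transform}]
\label{thm:scalar}
	Let $k$ be admissible and $t > 0$.
	There is a $W$-invariant function $\nu_{t} \geq 0$, real-analytic on the regular part of $\TC$ and positive almost everywhere, such that $\cB_{t}$ is a unitary isomorphism from $\operatorname{L}^{2}(T,\delta_{k})^{W}$ onto the space of $W$-invariant holomorphic functions in $\operatorname{L}^{2}(\TC,\nu_{t}\,dz)$.
\end{mainthm}

The weight is explicit.
If $\gamma_{t}(y) = (\pi t)^{-n/2} e^{-|y|^{2}/t}$ and $\Wa = W \ltimes 2\pi i Q^{\vee}$, then
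\begin{equation}
\label{eq:intro}
	\nu_{t}(z) = \gamma_{t}(y)\, \delta_{k}(z) \sum_{w \in \Wa} G_{1/4t}(wz,z) ,
\end{equation}
where $G_{s}$ solves the linear ordinary differential equation~\eqref{eq:ode} on the orbit of $z$.
It is given by a convergent series of iterated integrals.

We deduce Thm.~\ref{thm:scalar} from a version without symmetry, in which the weight couples the values of a function along a Weyl orbit.

\begin{mainthm}[\S~\ref{sec:transform}]
\label{thm:matrix}
	Let $k$ be admissible and $t > 0$.
	There is a real-analytic function $\bm{\nu}_{t}$ on the regular part of $\TC$, with values in positive semidefinite matrices indexed by $W$, such that $\cB_{t}$ is a unitary isomorphism from $\operatorname{L}^{2}(T,\delta_{k})$ onto the space $\cH_{t}$ of holomorphic functions $F$ on $\TC$ with
	\begin{equation}
	\label{eq:norm}
		\|F\|_{t}^{2} \coloneqq \frac{1}{|W|} \int_{\TC} \sum_{w,w' \in W} \bm{\nu}_{t}(z)_{w,w'}\, F(wz) \overline{F(w'z)} \, dz < \infty .
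	\end{equation}
\end{mainthm}

Next let $k \geq 0$, and let $P_{\lambda}$ be the Heckman--Opdam polynomial of the dominant weight $\lambda$.
In type $A$ these are the Jack polynomials.
Their orthogonality on $T$ has the following counterpart on $\TC$.

\begin{mainthm}[\S~\ref{sec:transform}]
\label{thm:polynomials}
	For $k \geq 0$ the $P_{\lambda}$ are an orthogonal basis of the space of $W$-invariant holomorphic functions in $\operatorname{L}^{2}(\TC,\nu_{t}\,dz)$, and
	\[
		\int_{\TC} |P_{\lambda}|^{2} \, \nu_{t} \, dz = e^{t|\lambda+\rho|^{2}} \int_{T} |P_{\lambda}|^{2} \, \delta_{k} \, dx .
	\]
\end{mainthm}

The proofs take place on the covering space $V_{\C}$.
We extend $L$ to quasi-periodic functions, with quasi-momentum $\theta \in V$.
As a function of $(t,\theta)$, the form defined by $e^{tL}$ then satisfies a heat equation with a potential carried by the affine root hyperplanes.
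Poisson summation turns this equation into the one defining $G$, whose flow preserves positive semidefinite kernels by the Schur product theorem.

\vspace{5pt}

Several ingredients have antecedents.
For the flat Laplacian, quasi-periodic functions on the covering space are used in~\cite{AMR} to treat the Bargmann transform on quotients by a lattice and a Weyl group.
Our extension of $L$ is a degenerate form of the quasi-polynomial representation of Sahi, Stokman and Venkateswaran~\cite{SSV}.
Sums over all affine reflections occur in Cherednik's work~\cite{Ch95}, and potentials carried by root hyperplanes in~\cite{HO,EOS}.
The equation for $G$ is an affine analogue of the system on a finite orbit used by R\"osler and de Jeu for the Dunkl kernel~\cite{RdJ}.

Finally we mention some related results.
For class functions on a compact group the transform reduces to an abelian one~\cite{FMN}.
The noncompact Heckman--Opdam transform is studied in~\cite{OS}, and the non-symmetric heat semigroup on $T$ in~\cite{LR}.
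In the rational case the Fock space is defined by its reproducing kernel~\cite{BO}, and in rank one it carries two measures, for even and odd functions (see~\cite{So}).
In one variable, the Gegenbauer polynomials are orthogonal over ellipses~\cite{ANPV}.
Eigenfunctions of the rational Calogero model appear as densities of complex eigenvalues in~\cite{XCR}.

\section{Root systems and Laplacians}
\label{sec:laplacians}

We extend the inner product of $V$ bilinearly to $V_{\C}$, and write $z^{2} = (z,z)$ and $|z|^{2} = (z,\overline{z})$.
Sums and products over $\alpha$ run over $R_{+}$ unless stated otherwise.
The letter $C$ denotes a constant which may change from line to line.
Multiplicities are allowed to be complex until \S~\ref{sec:positivity}.

\subsection{Tori and Weyl groups}

Set $\Lambda = 2\pi i Q^{\vee}$, and let $\sigma_{\alpha} \in W$ be the reflection in $\alpha$.
The group $\Wa = W \ltimes \Lambda$ is generated by the reflections
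\[
	\sigma_{\alpha,m}(z) = \sigma_{\alpha}z + 2\pi i m \alpha^{\vee} = z - \bigl( (\alpha,z) - 2\pi i m \bigr) \alpha^{\vee} , \qquad (\alpha,m) \in R_{+} \times \Z .
\]
Conjugation by $\Wa$ permutes the labels $(\alpha,m)$, and preserves $k_{\alpha}$.
Put
\[
	d_{\alpha}(z) = \min \bigl\{ 1, \dist \bigl( (\alpha,z), 2\pi i \Z \bigr) \bigr\} ,
\]
and call $z$ \emph{regular} if no $d_{\alpha}(z)$ vanishes.
Stabilisers in $\Wa$ are generated by reflections, so $\Wa$ acts freely on the regular set.
We have $d_{\alpha}(z) \geq d_{\alpha}(ix)$, and
\begin{equation}
\label{eq:sinh}
	C^{-1} d_{\alpha}(z) \leq e^{-|(\alpha,y)|/2} \, \Bigl| 2 \sinh \frac{(\alpha,z)}{2} \Bigr| \leq C d_{\alpha}(z) .
\end{equation}

\begin{lem}
\label{lem:integrable}
	Let $\omega = \prod_{\alpha} d_{\alpha}^{-a_{\alpha}}$, with $a_{\alpha} \geq 0$.
	If $\sum_{\alpha} a_{\alpha} < 1$ then $\omega$ is integrable on $T$.
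	Whenever $\omega$ is integrable on $T$, the function $e^{-c|y|^{2}} \omega^{2}$ is integrable on $\TC$ for all $c > 0$.
\end{lem}

\begin{proof}
	The first statement follows from H\"older's inequality.
	For the second use
	\[
		d_{\alpha}(z)^{2} \geq d_{\alpha}(ix) \, \frac{|(\alpha,y)|}{1 + |(\alpha,y)|} .
	\]
	The function $\prod_{\alpha} |(\alpha,y)|^{-a_{\alpha}}$ is homogeneous, and it is integrable near $0$ because $\omega$ is integrable on $T$.
	Hence it is integrable against any Gaussian.
\end{proof}

\subsection{The Heckman--Opdam Laplacian}

Let $P$ be the weight lattice, $e^{\lambda}(z) = e^{(\lambda,z)}$, and let $\cP$ be the span of the $e^{\mu}$ with $\mu \in P$.
The Cherednik operators
\[
	D_{\xi} = \partial_{\xi} + \sum_{\alpha} k_{\alpha} (\alpha,\xi) \frac{1}{1 - e^{-\alpha}} (1 - \sigma_{\alpha}) - (\rho,\xi) , \qquad \xi \in V ,
\]
preserve $\cP$ and commute~\cite{Ch91,Op}.
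Let $D_{1},\dotsc,D_{n}$ correspond to an orthonormal basis of $V$.
Then $L = \sum_{i} D_{i}^{2}$ is given by~\cite[\S~2]{Sc}
\begin{equation}
\label{eq:L}
	L = \Delta + \rho^{2} + \sum_{\alpha} k_{\alpha} \Bigl( \coth \frac{\alpha}{2} \, \partial_{\alpha} - \frac{|\alpha|^{2}}{4 \sinh^{2}(\alpha/2)} (1 - \sigma_{\alpha}) \Bigr) .
\end{equation}
In particular $L$ commutes with $W$ and does not depend on $R_{+}$.

\subsection{Quasi-periodic functions}

For $\alpha \in R$ and $\lambda \in V$ set
\[
	c_{\alpha,0}(\lambda) = k_{\alpha} (\alpha,\lambda)_{+} , \qquad c_{\alpha,j}(\lambda) = k_{\alpha} |\alpha|^{2} \bigl( (\alpha^{\vee},\lambda) - j \bigr)_{+} \quad (j \geq 1) ,
\]
where $a_{+} = \max(a,0)$.

\begin{defn}
	For $\theta \in V$ let $L(\theta)$ be the operator on $\cP$ given by
	\begin{equation}
	\label{eq:Ltheta}
		L(\theta) e^{\mu} = \bigl( |\mu+\theta|^{2} + \rho^{2} \bigr) e^{\mu} + \sum_{\alpha \in R} \sum_{j \geq 0} c_{\alpha,j}(\mu+\theta) \, e^{\mu - j\alpha} .
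	\end{equation}
\end{defn}

One may think of $L(\theta)$ as acting on the quasi-periodic functions $e^{\theta}f$, with $f \in \cP$.
Note that
\begin{equation}
\label{eq:drop}
	|\lambda|^{2} - |\lambda - j\alpha|^{2} = j |\alpha|^{2} \bigl( (\alpha^{\vee},\lambda) - j \bigr) ,
\end{equation}
so the off-diagonal terms of~\eqref{eq:Ltheta} strictly decrease $|\mu+\theta|$.
Hence, for $f \in \cP$ and bounded $\theta$, the vector $e^{tL(\theta)}f$ is computed by the exponential of a matrix of fixed finite size.
It is locally Lipschitz in $\theta$, and smooth away from the \emph{walls} $(\alpha^{\vee},\theta) = m$, $m \in \Z$.

We denote by $\ell_{\alpha,m}$ the measure on $V$ obtained by pulling back the Dirac mass at $m$ along $\theta \mapsto (\alpha^{\vee},\theta)$.

\begin{lem}
\label{lem:algebra}
	One has $L(0) = L$.
	Away from the walls the derivatives $\partial_{\theta_{i}} L(\theta)$ commute with $L(\theta)$, and $\sum_{i} (\partial_{\theta_{i}} L(\theta))^{2} = 4L(\theta)$.
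	Moreover, as distributions in $\theta$,
	\begin{equation}
	\label{eq:laplacianL}
		\Delta_{\theta} L(\theta) f = 2n f + 4 \sum_{\alpha} \sum_{m \in \Z} k_{\alpha} \, \ell_{\alpha,m} \, e^{-m\alpha} \sigma_{\alpha} f , \qquad f \in \cP .
	\end{equation}
\end{lem}

\begin{proof}
	Put $l = (\alpha^{\vee},\mu)$ and $X = e^{-\alpha}$.
	If $l \geq 0$, the $\alpha$-term of~\eqref{eq:L} multiplies $e^{\mu}$ by
	\[
		\frac{k_{\alpha}|\alpha|^{2}}{2} \Bigl( l \, \frac{1+X}{1-X} - \frac{2X(1-X^{l})}{(1-X)^{2}} \Bigr) = k_{\alpha}|\alpha|^{2} \Bigl( \frac{l}{2} + \sum_{j \geq 1} (l-j)_{+} X^{j} \Bigr) .
	\]
	For $l < 0$ replace $\alpha$ by $-\alpha$.
	This gives $L(0) = L$.

	Let $\theta$ lie in the alcove where $-1 < (\alpha^{\vee},\theta) < 0$ for all $\alpha \in R_{+}$, and differentiate~\eqref{eq:Ltheta} along $\xi$.
	The roots $\pm\alpha$ contribute $k_{\alpha}(\alpha,\xi)e^{\mu}$ times
	\[
		1 + 2\sum_{j=1}^{l-1} X^{j} \quad \text{if } l \geq 1 , \qquad\qquad -1 - 2\sum_{j=1}^{-l} X^{-j} \quad \text{if } l \leq 0 .
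	\]
	Both expressions equal $2(1-X^{l})/(1-X) - 1$, so the derivative is $2(\theta,\xi) + 2D_{\xi}$.
	Since $0$ is in the closure of the alcove, there we have $L(\theta) = \sum_{i} (\theta_{i} + D_{i})^{2}$, and the second statement holds.
	It extends to all alcoves because
	\[
		L(w\theta) = w L(\theta) w^{-1} , \qquad L(\theta+\mu) = e^{-\mu} L(\theta) e^{\mu} \qquad (w \in W, \ \mu \in P) ,
	\]
	and because $W \ltimes P$ permutes the alcoves transitively.

	Finally $|\alpha|^{2}|\alpha^{\vee}|^{2} = 4$, so the roots $\pm\alpha$ contribute $4k_{\alpha} \sum_{j \in \Z} \ell_{\alpha,j-l} \, e^{\mu - j\alpha}$ to the Laplacian of~\eqref{eq:Ltheta}.
	Setting $m = j - l$ gives~\eqref{eq:laplacianL}.
\end{proof}

\section{The weight}
\label{sec:weight}

\subsection{Kernels on affine Weyl orbits}

Fix a regular $z = y + ix \in V_{\C}$, with orbit $\cO = \Wa z$.
For $u,v \in \cO$ put
\[
	q(u,v) = 4|y|^{2} - (u + \overline{v})^{2} , \qquad S(u,v) = \sum_{(\alpha,m) \colon \sigma_{\alpha,m}u = v} k_{\alpha} .
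\]
Both kernels are invariant under the diagonal action of $\Wa$.
Since $|\re u| = |\re v| = |y|$, we have
\[
	\re q(u,v) = |u-v|^{2} , \qquad q(v,v) = 0 .
\]
The kernel $S$ is symmetric and bounded, and it vanishes if $u - v \in \Lambda$.
We multiply kernels as matrices, and denote the identity by $\one$.

\begin{defn}
	For $s > 0$ set $G_{s} = \sum_{N \geq 0} G_{s}^{(N)}$, where $G_{s}^{(0)} = \one$ and
	\begin{equation}
	\label{eq:series}
		G_{s}^{(N+1)}(u,v) = - \int_{s}^{\infty} e^{-(r-s)q(u,v)} \bigl( S G_{r}^{(N)} \bigr)(u,v) \, \frac{dr}{r} .
	\end{equation}
\end{defn}

To prove convergence we take absolute values everywhere.
Thus let $H_{s}$ be the series defined in the same way, but without the minus sign, with $\re q$ in place of $q$, and with $|k|$ in place of $k$.

\subsection{Estimates}

Set
\[
	\Omega(z) = \prod_{\alpha} d_{\alpha}(z)^{-2|k_{\alpha}|} , \qquad \eta(z) = \dist \bigl( z, \cO \setminus (z + \Lambda) \bigr) .
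\]

\begin{prop}
\label{prop:estimates}
	Let $s_{0} > 0$ and $K \geq 1$.
	There is a constant $C$ such that, for all regular $z$, all $s \geq s_{0}$, and all $k$ with $\sum_{\alpha} |k_{\alpha}| \leq K$,
	\begin{align}
		\label{eq:bound}
		\sum_{u \in \cO} H_{s}(u,z) &\leq C \, \Omega(z) , \\
		\label{eq:close}
		\sum_{u \in \cO} (H_{s} - \one)(u,z) &\leq \frac{C}{s} \bigl( \eta(z)^{-1} + \eta(z)^{-2} \bigr) \Omega(z) .
	\end{align}
\end{prop}

The exponent in~\eqref{eq:bound} matters: for $k \geq 0$ it cancels exactly against that of $\delta_{k}$.

\begin{proof}
	We may assume $k \geq 0$.
	Put $b(u) = |u-z|^{2}$.
	Restrict all sums in the series for $H_{s}(\cdot,z)$ to a finite set $Z \subseteq \cO$ containing $z$, and all integrals to $r \leq s_{1}$.
	The resulting function $h_{s} \geq 0$ solves the finite system
	\[
		-\partial_{s} h_{s} = -b h_{s} + s^{-1} S h_{s} \quad \text{on } Z , \qquad h_{s_{1}} = \one(\cdot,z) ,
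	\]
	where $h_{s}$ is extended by zero.
	By monotone convergence it is enough to bound $h_{s}$ uniformly in $Z$ and in large $s_{1}$.

	We start with the $\ell^{2}$-norm.
	By invariance $S = \sum_{\alpha} k_{\alpha} S_{\alpha}$, where
	\[
		(S_{\alpha}h)(wz) = \sum_{m \in \Z} h(w \sigma_{\alpha,m} z) , \qquad w \in \Wa .
	\]
	For fixed $\alpha$ the orbit is a disjoint union of pairs of arithmetic progressions
	\[
		A = w(z + 2\pi i \Z \alpha^{\vee}) , \qquad A' = w(\sigma_{\alpha}z + 2\pi i \Z \alpha^{\vee}) ,
	\]
	and each pair contributes $2 (\sum_{A} h)(\sum_{A'} h)$ to $\langle S_{\alpha}h,h \rangle$.
	Let $a \in A$ and $a' \in A'$ be points nearest to $z$, and set
	\[
		E = \sum_{A \cup A'} b h^{2} , \qquad E_{0} = h(a)^{2} + h(a')^{2} .
	\]
	The sums of $1/b$ over $A \setminus \{a\}$ and $A' \setminus \{a'\}$ are bounded by a constant $C_{0}$ depending only on $R$.
	By Cauchy--Schwarz $(\sum_{A \setminus \{a\}} h)^{2} + (\sum_{A' \setminus \{a'\}} h)^{2} \leq C_{0}E$.
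	Hence for $\kappa \geq 4C_{0}$
	\[
		2 \Bigl( \sum_{A} h \Bigr) \Bigl( \sum_{A'} h \Bigr) \leq 2h(a)h(a') + \frac{4C_{0}}{\kappa} E_{0} + \frac{\kappa}{2} E .
	\]
	Moreover $|a - a'| \geq |\alpha^{\vee}| d_{\alpha}(z)$, so one of $b(a)$ and $b(a')$ is at least $|\alpha^{\vee}|^{2} d_{\alpha}(z)^{2}/4$.
	This gives
	\[
		2h(a)h(a') \leq \min \Bigl\{ 1, \frac{8}{\kappa |\alpha^{\vee}|^{2} d_{\alpha}(z)^{2}} \Bigr\} E_{0} + \frac{\kappa}{2} E .
	\]
	Take $\kappa = s/K$, and sum over the pairs and over $\alpha$.
	The terms containing $E$ are absorbed by $-\langle bh,h \rangle$.
	Thus for $s \geq s_{*}$, where $s_{*} \geq \max(1,s_{0})$ is a large constant,
	\[
		-\partial_{s} \log \|h_{s}\|_{2} \leq \frac{1}{s} \sum_{\alpha} k_{\alpha} \Bigl( \min \Bigl\{ 1, \frac{C}{s \, d_{\alpha}(z)^{2}} \Bigr\} + \frac{C}{s} \Bigr) .
	\]
	The integral of the right-hand side over $[1,\infty)$ is at most $\log \Omega(z) + C$.
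	Therefore $\|h_{s}\|_{2} \leq C \Omega(z)$ for $s \geq s_{*}$.

	Next we pass to the $\ell^{1}$-norm, using
	\begin{equation}
	\label{eq:duhamel}
		h_{s}(u) \leq \one(u,z) + \int_{s}^{s_{1}} e^{-(r-s)b(u)} (S h_{r})(u) \, \frac{dr}{r} .
	\end{equation}
	Each column of $S$ is supported on $|R_{+}|$ arithmetic progressions, with steps of fixed length.
	Hence for $v \in \cO$, $\varrho \geq 0$ and $\tau > 0$
	\begin{equation}
	\label{eq:gauss}
		\sum_{|u-z| \geq \varrho} e^{-\tau b(u)} S(u,v) \leq C (1 + \tau^{-1/2}) \, e^{-\tau \varrho^{2}/2} .
	\end{equation}
	Setting $M(s) = \max_{s \leq r \leq s_{1}} \|h_{r}\|_{1}$, we get for $\varrho > 0$
	\begin{equation}
	\label{eq:tail}
		\sum_{|u-z| \geq \varrho} h_{s}(u) \leq \frac{C}{s} (\varrho^{-1} + \varrho^{-2}) M(s) .
	\end{equation}
	The orbit is a union of $|W|$ cosets of $\Lambda$, so it has boundedly many points with $|u-z| < 1$.
	Taking $\varrho = 1$ and enlarging $s_{*}$ we find $M(s_{*}) \leq C\Omega(z) + M(s_{*})/2$.
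	For $s_{0} \leq s \leq s_{*}$, Duhamel's formula and~\eqref{eq:gauss} give
	\[
		\|h_{s}\|_{1} \leq \|h_{s_{*}}\|_{1} + C \int_{s}^{s_{*}} \bigl( 1 + (r-s)^{-1/2} \bigr) \|h_{r}\|_{1} \, dr .
	\]
	Gronwall's lemma for integrable kernels yields $M(s_{0}) \leq C\Omega(z)$, which proves~\eqref{eq:bound}.

	Finally~\eqref{eq:tail} with $\varrho = \eta = \eta(z)$ shows that the mass of $h_{s}$ outside $z + \Lambda$ is at most $C s^{-1} (\eta^{-1} + \eta^{-2}) \Omega(z)$.
	On $z + \Lambda$ the function $Sh_{r}$ only involves values of $h_{r}$ outside $z + \Lambda$.
	So by~\eqref{eq:duhamel} and~\eqref{eq:gauss} the mass of $h_{s} - \one(\cdot,z)$ on $z + \Lambda$ is at most
	\[
		C (\eta^{-1} + \eta^{-2}) \, \Omega(z) \int_{s}^{\infty} \bigl( 1 + (r-s)^{-1/2} \bigr) \frac{dr}{r^{2}} .
	\]
	The integral is at most $C/s$, and~\eqref{eq:close} follows.
\end{proof}

\begin{cor}
\label{cor:G}
	The kernel $G_{s}$ is well defined and $\Wa$-invariant.
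	As an element of $\ell^{1}(\Wa)$, the function $w \mapsto G_{s}(wz,z)$ is entire in $k$ and real-analytic in $(s,z)$, and
	\begin{equation}
	\label{eq:ode}
		\partial_{s} G_{s}(u,v) = q(u,v) \, G_{s}(u,v) + \frac{1}{s} \sum_{\alpha} \sum_{m \in \Z} k_{\alpha} \, G_{s}(\sigma_{\alpha,m}u,v) .
	\end{equation}
\end{cor}

\begin{proof}
	Each $G_{s}^{(N)}$ is invariant, and is a homogeneous polynomial of degree $N$ in $k$.
	Hence~\eqref{eq:bound} gives convergence, invariance, and holomorphy in $k$.

	After rescaling $r$, the series depends on $(s,z)$ only through the numbers $s\,q_{w}(z,\overline{z})$, where $q_{w}(z,\zeta) = (z+\zeta)^{2} - (wz+\zeta)^{2}$.
	Fix $s' > 0$ and a regular $z'$.
	We have $q_{1} = 0$, while for $w \neq 1$ the polynomial $q_{w}$ and its gradient are bounded by $C|wz'-z'|^{2}$ near $(z',\overline{z}')$.
	So in a complex neighbourhood of $(s',z',\overline{z}')$ we have $\re (s\,q_{w}) \geq \frac{1}{2} s' |wz'-z'|^{2}$ for all $w$.
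	There the series is dominated by that of $H_{s'/2}(\cdot,z')$, which proves analyticity.
	Summing~\eqref{eq:series} over $N$ and differentiating gives~\eqref{eq:ode}.
\end{proof}

\subsection{Positivity}
\label{sec:positivity}

The terms of the series have no definite sign, but the sum does.

\begin{thm}
\label{thm:positive}
	If $k$ is real then $G_{s}$ is a positive semidefinite kernel on $\cO$.
\end{thm}

\begin{proof}
	An invariant kernel $J$ satisfies $J(\sigma_{\alpha,m}u,v) = J(u,\sigma_{\alpha,m}v)$, so it commutes with $S$.
	Hence we may replace $SG_{r}^{(N)}$ by $\frac12 (SG_{r}^{(N)} + G_{r}^{(N)}S)$ in~\eqref{eq:series} without changing any term, and likewise for $H$.
	In this symmetric form, restrict the sums to a finite set $Z \subseteq \cO$ and the integrals to $r \leq s_{1}$.
	We obtain a $Z \times Z$ matrix $J_{s}$, which tends to $G_{s}$ entrywise as $Z$ exhausts $\cO$ and $s_{1} \to \infty$, by dominated convergence.
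	It solves
	\[
		\partial_{s} J_{s} = q \circ J_{s} + \frac{1}{2s} ( S_{Z} J_{s} + J_{s} S_{Z} ) , \qquad J_{s_{1}} = \one ,
	\]
	where $\circ$ is the entrywise product and $S_{Z}$ is the restriction of $S$.

	Up to $O(\tau^{2})$, the flow of this equation from $s$ to $s - \tau$ is
	\begin{equation}
	\label{eq:step}
		J \longmapsto e^{-\tau q} \circ \Bigl( \bigl( \one - \tfrac{\tau}{2s} S_{Z} \bigr) J \bigl( \one - \tfrac{\tau}{2s} S_{Z} \bigr) \Bigr) ,
	\end{equation}
	with the exponential taken entrywise.
	The matrix $S_{Z}$ is real and symmetric, and for $\tau > 0$ the kernel
	\[
		e^{-\tau q(u,v)} = e^{-4\tau|y|^{2}} \, e^{\tau u^{2}} \, \overline{e^{\tau v^{2}}} \, e^{2\tau (u,\overline{v})}
	\]
	is positive semidefinite.
	By the Schur product theorem~\eqref{eq:step} preserves positive semidefinite matrices.
	For $s \leq s_{1}$, the matrix $J_{s}$ is a limit of compositions of such maps applied to $\one$, and the result follows.
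\end{proof}

\begin{defn}
	For $t > 0$, regular $z$, and $w,w' \in W$ we set
	\[
		\bm{\nu}_{t}(z)_{w,w'} = \gamma_{t}(y) \, \delta_{k}(z) \sum_{\xi \in \Lambda} G_{1/4t}(wz + \xi, w'z) , \qquad \nu_{t} = \frac{1}{|W|} \sum_{w,w' \in W} (\bm{\nu}_{t})_{w,w'} .
	\]
\end{defn}

By invariance of $G$ both functions descend to $\TC$, and $\nu_{t}$ is $W$-invariant and agrees with~\eqref{eq:intro}.
They are real-analytic by Cor.~\ref{cor:G}.
For $\varrho > 0$ let $Y_{\varrho}$ be the set of $y \in V$ with $|(\alpha,y)| \geq \varrho$ for all $\alpha$.

\begin{cor}
\label{cor:weight}
	Let $k$ be real and $t > 0$.
	Then $\bm{\nu}_{t}$ is positive semidefinite, and positive definite almost everywhere.
	If $\varrho$ is large enough then $\bm{\nu}_{t} \geq \frac12 \gamma_{t} \delta_{k} \one$ for $y \in Y_{\varrho}$.
\end{cor}

\begin{proof}
	The sum over $\xi$ is the limit of $|B|^{-1} \sum_{\xi,\xi' \in B} G_{1/4t}(wz+\xi,w'z+\xi')$ along large boxes $B \subseteq \Lambda$.
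	So $\bm{\nu}_{t} \geq 0$ by Thm.~\ref{thm:positive}.
	If $y \in Y_{\varrho}$ and $\varrho \geq 1$, then $\Omega(z) = 1$ and $\eta(z) \geq \min_{w \in W \setminus \{1\}} |wy-y| \geq \varrho/C$.
	Hence~\eqref{eq:close} gives the lower bound.
	In particular the real-analytic function $\det \bm{\nu}_{t}$ does not vanish identically on the regular set, which is connected.
\end{proof}

\begin{rem*}
	For $k \geq 0$, by~\eqref{eq:sinh} and~\eqref{eq:bound}, we have $\nu_{t} \leq C e^{C|y|} \gamma_{t}$ on the whole regular set.
	By~\eqref{eq:close} we also have $\nu_{t} = \gamma_{t}\delta_{k}(1 + O(t))$ as $t \to 0$, locally uniformly on that set.
\end{rem*}

\section{Identification of the Hermitian forms}
\label{sec:forms}

For $f,g \in \cP$, $t > 0$ and $\theta \in V$ consider
\begin{align*}
	\beta(t,\theta)[f,g] &= \int_{T} \bigl( e^{tL(\theta)} f \bigr) \, \overline{g} \, \delta_{k} \, dx , \\
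	\widetilde{\beta}(t,\theta)[f,g] &= \int_{\TC} \gamma_{t}(y) \, \delta_{k}(z) \sum_{u \in \Wa z} G_{1/4t}(u,z) \, e^{(\theta,u+\overline{z})} f(u) \, \overline{g(z)} \, dz .
\end{align*}
The second integrand is $\Lambda$-periodic, since $u + \overline{z}$ does not change when $u$ and $z$ are translated by the same imaginary vector.
In this section we prove the following.

\begin{thm}
\label{thm:forms}
	If $k$ is admissible then both integrals converge absolutely, and $\beta = \widetilde{\beta}$.
\end{thm}

We fix an admissible $k$ and use the multiplicities $\eps k$, with $\eps$ in a bounded subset of $\C$.
For $t \leq t_{0}$, the estimates~\eqref{eq:sinh} and~\eqref{eq:bound} give
\begin{equation}
\label{eq:domination}
	|\delta_{\eps k}(z)| \sum_{u} |G_{1/4t}(u,z)| \leq C e^{C|y|} \prod_{\alpha} d_{\alpha}(z)^{-2(|\eps k_{\alpha}| - \re \eps k_{\alpha})} .
\end{equation}
Choose $\eps_{0} > 0$ with $8\eps_{0} \sum_{\alpha} |k_{\alpha}| < 1$.
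For $|\eps| \leq \eps_{0}$ the product in~\eqref{eq:domination} is at most
\[
	\omega_{0}(x) = \prod_{\alpha} d_{\alpha}(ix)^{-4\eps_{0}|k_{\alpha}|} ,
\]
which lies in $\operatorname{L}^{2}(T)$ by Lem.~\ref{lem:integrable}.
Hence for $|\eps| < \eps_{0}$ both forms are continuous in $(t,\theta,\eps)$ and holomorphic in $\eps$.
We will show that they satisfy the same equation and have the same limit as $t \to 0$.

\subsection{The heat equation}

\begin{prop}
\label{prop:pde}
	For the multiplicity $\eps k$, with $|\eps| < \eps_{0}$, both $\beta$ and $\widetilde{\beta}$ satisfy
	\begin{equation}
	\label{eq:pde}
		\bigl( 4t^{2}\partial_{t} + 2nt - \Delta_{\theta} \bigr) \beta[f,g] = -4t\eps \sum_{\alpha} \sum_{m \in \Z} k_{\alpha} \, \beta[e^{-m\alpha}\sigma_{\alpha}f,g] \, \ell_{\alpha,m}
	\end{equation}
	as distributions on $(0,\infty) \times V$.
\end{prop}

\begin{proof}
	By Lem.~\ref{lem:algebra} we have $\partial_{\theta_{i}} (e^{tL(\theta)}f) = t e^{tL(\theta)} (\partial_{\theta_{i}}L(\theta)) f$ away from the walls.
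	This also holds in distributions, as $e^{tL(\theta)}f$ is locally Lipschitz.
	The entries of $\partial_{\theta_{i}}L(\theta)$ have locally bounded variation, so we can apply the Leibniz rule and obtain
	\[
		\Delta_{\theta} \bigl( e^{tL(\theta)}f \bigr) = e^{tL(\theta)} \bigl( 4t^{2} L(\theta) + t \Delta_{\theta}L(\theta) \bigr) f .
	\]
	Together with~\eqref{eq:laplacianL} this proves~\eqref{eq:pde} for $\beta$.

	For $\widetilde{\beta}$ write $G = G_{1/4t}(u,z)$.
	Since $4t^{2}\partial_{t} = -\partial_{s}$ when $s = 1/4t$, equation~\eqref{eq:ode} reads
	\begin{equation}
	\label{eq:pointwise}
		(4t^{2}\partial_{t} + 2nt)(\gamma_{t}G) = \gamma_{t} \bigl( (u+\overline{z})^{2} G - 4t \, SG \bigr) .
	\end{equation}
	Pair $\widetilde{\beta}$ with a test function $\chi(t,\theta)$.
	This replaces $e^{(\theta,u+\overline{z})}$ by $\widehat{\chi}(t,u+\overline{z})$, where
	\[
		\widehat{\chi}(t,\zeta) = \int_{V} \chi(t,\theta) e^{(\theta,\zeta)} d\theta , \qquad |\widehat{\chi}(t,\zeta)| \leq C e^{C|\re\zeta|} (1 + |\zeta|)^{-2} .
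	\]
	The first term on the right of~\eqref{eq:pointwise} produces $\Delta_{\theta}\widetilde{\beta}$.
	In the second we move the symmetric kernel $S$ onto $\widehat{\chi}(t,u+\overline{z})f(u)$, which becomes
	\[
		\eps \sum_{\alpha} k_{\alpha} f(\sigma_{\alpha}u) \sum_{m \in \Z} \widehat{\chi} \bigl( t, \sigma_{\alpha}u + \overline{z} + 2\pi i m \alpha^{\vee} \bigr) .
	\]
	The sum of the absolute values of these terms is at most $Ce^{C|y|}$, uniformly in $u$.
	So all rearrangements, and the integration by parts in $t$, are justified by~\eqref{eq:domination}.
	By Poisson summation the sum over $m$ equals
	\[
		\sum_{m \in \Z} \int_{V} \chi \, e^{(\theta,\sigma_{\alpha}u + \overline{z})} \, d\ell_{\alpha,m} = \sum_{m \in \Z} e^{-m(\alpha,u)} \int_{V} \chi \, e^{(\theta,u+\overline{z})} \, d\ell_{\alpha,m} ,
	\]
	because $\sigma_{\alpha}\theta = \theta - m\alpha$ on the support of $\ell_{\alpha,m}$.
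	This gives the right-hand side of~\eqref{eq:pde}.
\end{proof}

\subsection{Small-time limits}

We now apply the Appell transformation
\[
	\phi(t,p) = e^{-|p|^{2}/t} \, \beta(t,p/t)[f,g] , \qquad p \in V ,
\]
and define $\widetilde{\phi}$ from $\widetilde{\beta}$ in the same way.
By the chain rule
\begin{equation}
\label{eq:appell}
	\bigl( \partial_{t} - \tfrac14 \Delta_{p} \bigr) \phi = \frac{e^{-|p|^{2}/t}}{4t^{2}} \, \bigl( 4t^{2}\partial_{t} + 2nt - \Delta_{\theta} \bigr) \beta[f,g] .
\end{equation}
Set also
\[
	I(p) = \int_{T} \bigl( f \, \overline{g} \, \delta_{\eps k} \bigr)(p + ix) \, dx .
\]
We denote by $\phi_{N}$, $\widetilde{\phi}_{N}$ and $I_{N}$ the Taylor coefficients of order $N$ at $\eps = 0$.
We call $p \in V$ \emph{generic} if no $(\alpha,p)$ vanishes.

\begin{prop}
\label{prop:limits}
	Fix $f$, $g$, $N$ and $t_{0}$.
	Then $|\phi_{N}(t,p)|$ and $|\widetilde{\phi}_{N}(t,p)|$ are at most $Ce^{C|p|}$ for $0 < t \leq t_{0}$.
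	If $p$ is generic then both functions tend to $I_{N}(p)$ as $t \to 0$.
\end{prop}

\begin{proof}
	We begin with $\widetilde{\phi}$.
	Since $|\re u| = |y|$ we have
	\[
		\bigl| e^{-|p|^{2}/t} \, e^{-|y|^{2}/t} \, e^{(p,u+\overline{z})/t} \bigr| = e^{-(|p-y|^{2} + |p-\re u|^{2})/2t} \leq e^{-|p-y|^{2}/2t} .
	\]
	So~\eqref{eq:domination} gives $|\widetilde{\phi}| \leq Ce^{C|p|}$, uniformly for $|\eps| < \eps_{0}$.
	It also shows that the $y$ outside a small ball around $p$ contribute $o(1)$ as $t \to 0$.
	If $p$ is generic then $\eta(z)$ and the $d_{\alpha}(z)$ are bounded below for $y$ in this ball, so by~\eqref{eq:close} we can replace $G$ by $\one$ with an error $O(t)$.
	What is left is the integral of $\gamma_{t}(y-p)I(y)$ over the ball, which tends to $I(p)$.
	Cauchy's formula gives the claims for $\widetilde{\phi}_{N}$.

	For $\phi$ we may take $f = e^{\mu}$ and $g = e^{\mu'}$.
	The constant $\eps^{2}\rho^{2}$ in $L(\theta)$ gives a factor $e^{t\eps^{2}\rho^{2}}$, which affects neither claim, and we omit it.
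	We expand the exponential in powers of $\eps$ by Duhamel's formula.
	The terms of order $l$ are indexed by sequences $\pi = (\alpha_{i},j_{i})_{1 \leq i \leq l}$ in $R \times \Z_{\geq 0}$.
	Put
	\[
		\mu_{i} = \mu - j_{1}\alpha_{1} - \dotsb - j_{i}\alpha_{i} , \qquad \lambda_{i} = \mu_{i} + p/t , \qquad c_{i} = c_{\alpha_{i},j_{i}}(\lambda_{i-1}) .
	\]
	Then $\pi$ contributes $\eps^{l} a_{\pi} e^{\mu_{l}}$ to $e^{-|p|^{2}/t} e^{tL(p/t)} e^{\mu}$, where
	\begin{equation}
	\label{eq:path}
		a_{\pi}(t,p) = \prod_{i=1}^{l} (tc_{i}) \int \exp \Bigl( \sum_{i=0}^{l} \tau_{i} \bigl( t|\lambda_{i}|^{2} - |p|^{2}/t \bigr) \Bigr) d\tau_{1} \dotsm d\tau_{l} ,
	\end{equation}
	and the integral is over $\tau_{i} \geq 0$ with $\tau_{0} + \dotsb + \tau_{l} = 1$.
	Note that
	\[
		t|\lambda_{i}|^{2} - |p|^{2}/t = 2(p,\mu_{i}) + t|\mu_{i}|^{2} .
	\]

	Suppose $a_{\pi} \neq 0$.
	By~\eqref{eq:drop} the norms $|\lambda_{i}|$ are non-increasing, and
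	\[
		|\lambda_{0}|^{2} - |\lambda_{i}|^{2} \geq |\lambda_{i-1}|^{2} - |\lambda_{i}|^{2} = j_{i} |c_{i}| / |k_{\alpha_{i}}| .
	\]
	We factor out $e^{2(p,\mu)+t|\mu|^{2}}$ and integrate each of $\tau_{1},\dotsc,\tau_{l}$ over $[0,1]$.
	The $i$-th factor is at most $|k_{\alpha_{i}}|/j_{i}$ if $j_{i} \geq 1$, and at most $t|c_{i}| \leq C(1+|p|)$ if $j_{i} = 0$.
	Hence for $l \leq N$
	\begin{equation}
	\label{eq:pathbound}
		|a_{\pi}(t,p)| \leq C e^{C|p|} \prod_{i=1}^{l} (1 + j_{i})^{-1} .
	\end{equation}

	The map $\eps \mapsto \delta_{\eps k}$ is holomorphic near $0$ with values in $\operatorname{L}^{2}(T)$.
	Let $\delta^{(j)}$ be its Taylor coefficients.
	Then
	\begin{equation}
	\label{eq:phiN}
		\phi_{N}(t,p) = \sum_{l=0}^{N} \ \sum_{\pi \text{ of length } l} a_{\pi}(t,p) \int_{T} e^{\mu_{l} - \mu'} \, \delta^{(N-l)} \, dx .
	\end{equation}
	We claim that~\eqref{eq:pathbound} gives a summable majorant.
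	Fix the roots $\alpha_{i}$, and consider the terms whose largest $j_{i}$ lies in $[2^{m},2^{m+1})$.
	Sum over that index first.
	The integrals are then distinct Fourier coefficients of a function in $\operatorname{L}^{2}(T)$, so Cauchy--Schwarz gives a factor $C2^{-m/2}$.
	The other indices give $C(m+1)^{l-1}$, and the product is summable in $m$.
	This proves the bound on $\phi_{N}$, and allows us to let $t \to 0$ termwise in~\eqref{eq:phiN}.

	Let $p$ be generic.
	Neither $L(\theta)$ nor $\delta_{k}$ depends on $R_{+}$, so we may assume that $p$ is dominant.
	As $t \to 0$, the factor $tc_{i}$ tends to $0$ if $\alpha_{i} \notin R_{+}$.
	Otherwise it tends to $k_{\alpha_{i}}(\alpha_{i},p)$ if $j_{i} = 0$, and to twice this number if $j_{i} \geq 1$.
	Thus the limits of~\eqref{eq:path} are the Duhamel coefficients of $e^{\mathcal{A}}e^{\mu}$, where
	\[
		\mathcal{A} = 2\partial_{p} + \eps \sum_{\alpha} k_{\alpha} (\alpha,p) \Bigl( 1 + 2\sum_{j \geq 1} e^{-j\alpha} \Bigr) = 2\eps(\rho,p) + \Pi^{-1} \circ 2\partial_{p} \circ \Pi ,
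	\]
	and $\Pi = \prod_{\alpha} (1 - e^{-\alpha})^{\eps k_{\alpha}}$.
	Here the operators act on $e^{\mu}$ times formal power series in the $e^{-\alpha}$, with $\alpha$ simple.
	It follows that
	\begin{equation}
	\label{eq:expA}
		(e^{\mathcal{A}}f)(z) = e^{2\eps(\rho,p)} \, \Pi(z)^{-1} \, (\Pi f)(z + 2p) .
	\end{equation}

	The functions $\Pi^{\pm 1}$ are holomorphic when $y$ is in the open dominant chamber, where they are bounded by $C\omega_{0}(x)$.
	So their power series are the Fourier series of their boundary values, and~\eqref{eq:expA} is a holomorphic function of $\eps$ with values in $\operatorname{L}^{2}(T)$.
	By Parseval's identity the limit of~\eqref{eq:phiN} is the $N$-th Taylor coefficient of $\int_{T} (e^{\mathcal{A}}f) \, \overline{g} \, \delta_{\eps k} \, dx$.
	For dominant $y$ we have $\delta_{\eps k}(z) = e^{2\eps(\rho,y)} \Pi(z) \Pi(\overline{z})$, so this integral equals
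	\[
		e^{2\eps(\rho,p)} \int_{T} (\Pi f)(2p+ix) \, (\Pi g)(-ix) \, dx = e^{2\eps(\rho,p)} \int_{T} (\Pi f)(p+ix) \, (\Pi g)(p-ix) \, dx ,
	\]
	as one sees by expanding both sides in Fourier series.
	The right-hand side is $I(p)$.
\end{proof}

\subsection{Uniqueness and continuation}

\begin{proof}[Proof of Thm.~\ref{thm:forms}]
	We show by induction on $N$ that $\phi_{N} = \widetilde{\phi}_{N}$ for all $f$ and $g$.
	The coefficient of $\eps^{N}$ on the right of~\eqref{eq:pde} only involves coefficients of order $N-1$, and it vanishes if $N = 0$.
	So by the inductive hypothesis and~\eqref{eq:appell}, the difference $\psi = \phi_{N} - \widetilde{\phi}_{N}$ solves $\partial_{t}\psi = \frac14 \Delta_{p}\psi$ in distributions, and hence classically.
	By Prop.~\ref{prop:limits} it grows at most exponentially in $p$.
	Tychonoff's uniqueness theorem then gives
	\[
		\psi(t,\cdot) = \gamma_{t-t'} * \psi(t',\cdot) , \qquad 0 < t' < t .
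	\]
	As $t' \to 0$ the right-hand side tends to zero, by Prop.~\ref{prop:limits} and dominated convergence.
	Thus $\beta = \widetilde{\beta}$ for $|\eps| < \eps_{0}$.

	It remains to reach $\eps = 1$.
	The function $\omega = \prod_{\alpha} d_{\alpha}^{2\min(k_{\alpha},0)}$ is integrable on $T$, by admissibility.
	So $e^{-c|y|^{2}}\omega^{2}$ is integrable on $\TC$ for all $c > 0$, by Lem.~\ref{lem:integrable}.
	Let $\eps_{1} \in [0,1)$ and $a > 0$.
	For complex $\eps$ close enough to $\eps_{1}$, the product in~\eqref{eq:domination} is at most $\omega^{2\eps_{1}} \prod_{\alpha} d_{\alpha}^{-a}$, and on $T$ we have $|\delta_{\eps k}| \leq C \omega^{\eps_{1}} \prod_{\alpha} d_{\alpha}^{-a}$.
	If $a$ is small these give integrable majorants, by H\"older's inequality and Lem.~\ref{lem:integrable}.
	Hence both forms are holomorphic near $[0,1)$, and they agree there.
	For $\eps \in [0,1]$ the majorants $\omega^{2}$ and $\omega$ apply, and we conclude by dominated convergence as $\eps \to 1$.
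\end{proof}

\begin{rem*}
	The simplest case can be checked by hand.
	Take $V = \mathbb{R}$, $R = \{\pm 1\}$, $\theta = 0$ and $f = g = 1$, so that $\beta = 1 + O(k^{2})$.
	In the coefficient of $k$ in $\widetilde{\beta}$, the factor $\delta_{k}$ contributes $\int |y| \gamma_{t} \, dy = \sqrt{t/\pi}$.
	With $s = 1/4t$, the kernel $G^{(1)}$ contributes
	\[
		-\frac{\sqrt{s}}{4\sqrt{\pi}} \int_{0}^{\infty} \tau^{-1/2} (s+\tau)^{-3/2} \, d\tau = -\sqrt{t/\pi} .
	\]
\end{rem*}

\section{Segal--Bargmann transform on the complex torus}
\label{sec:transform}

In this section we fix an admissible $k$ and $t > 0$.
Denote by $\langle \cdot,\cdot \rangle$ the inner product of $\operatorname{L}^{2}(T,\delta_{k})$, and by $\langle \cdot,\cdot \rangle_{t}$ the Hermitian form associated with~\eqref{eq:norm}.
For $f,g \in \cP$, the change of variables $z \mapsto w'z$ shows that $\langle f,g \rangle_{t} = \widetilde{\beta}(t,0)[f,g]$.
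So Thm.~\ref{thm:forms} gives
\begin{equation}
\label{eq:isometry}
	\langle f,g \rangle_{t} = \langle e^{tL}f,g \rangle , \qquad f,g \in \cP .
\end{equation}

Since this holds for all $t$, the operator $L$ is symmetric on $\cP$, as is well known for $k \geq 0$~\cite{Op}.
By~\eqref{eq:Ltheta} and~\eqref{eq:drop} it is triangular, with finite-dimensional invariant subspaces exhausting $\cP$, and its eigenvalues are the $|\lambda+\rho|^{2}$ with $\lambda \in P$ dominant.
As $\cP$ is dense, $\operatorname{L}^{2}(T,\delta_{k})$ has an orthogonal basis of eigenfunctions in $\cP$.
Hence $L$ is non-negative and essentially self-adjoint on $\cP$.

To determine the image of $\cB_{t}$ we need a growth estimate.

\begin{lem}
\label{lem:growth}
	There is a constant $C$ such that $|F(z)| \leq C \|F\|_{t} \, e^{|y|^{2}/2t + C|y|}$ for all $F \in \cH_{t}$ and $z \in \TC$.
	In particular $\cH_{t}$ is a Hilbert space.
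\end{lem}

\begin{proof}
	By Cor.~\ref{cor:weight} and~\eqref{eq:sinh}, for large $\varrho$ we have
	\[
		\int_{y \in Y_{\varrho}} |F(z)|^{2} e^{-|y|^{2}/t - C|y|} \, dz \leq C \|F\|_{t}^{2} .
	\]
	The mean value inequality on unit balls gives the estimate for $y \in Y_{\varrho'}$, where $\varrho' = \varrho + \max_{\alpha}|\alpha|$.

	Now fix a generic $\xi \in V$.
	For any $y$, the set of $r \in \mathbb{R}$ with $y + r\xi \notin Y_{\varrho'}$ has measure bounded independently of $y$.
	So there are uniformly bounded $r_{-} < 0 < r_{+}$ with $y + r_{\pm}\xi \in Y_{\varrho'}$.
	The function $\zeta \mapsto F(z + \zeta\xi)$ is bounded and holomorphic on the strip $r_{-} \leq \re\zeta \leq r_{+}$, and the three-lines theorem gives the estimate at $z$.

	A Cauchy sequence in $\cH_{t}$ therefore converges locally uniformly to a holomorphic function.
	It also converges in norm, by Fatou's lemma, since $\bm{\nu}_{t} \geq 0$.
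\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:matrix}]
	By~\eqref{eq:isometry} the map $e^{-tL/2} \colon \cP \to \cH_{t}$ extends to an isometry on $\operatorname{L}^{2}(T,\delta_{k})$.
	Convergence in $\cH_{t}$ implies uniform convergence on $T$, so the image of $f$ restricts to $e^{-tL/2}f$.
	Thus $\cB_{t}$ is well defined and isometric, and its image is the closure of $\cP$.

	Let $F \in \cH_{t}$ be orthogonal to $\cP$, with Laurent series $\sum_{\mu \in P} F_{\mu} e^{\mu}$.
	For $\mu \neq 0$ we apply Cauchy's estimate on the compact torus with real part $y + \mu/|\mu|$.
	Together with Lem.~\ref{lem:growth} this gives
	\[
		|F_{\mu}| \, e^{(\mu,y)} \leq C e^{-|\mu|} \, e^{|y|^{2}/2t + C|y|} .
	\]
	So the partial sums $F^{(j)} \in \cP$ converge pointwise to $F$, and they are all bounded by $Ce^{|y|^{2}/2t + C|y|}$.
	On the other hand, by~\eqref{eq:domination} the entries of $\bm{\nu}_{t}$ are bounded by $C e^{-|y|^{2}/t + C|y|} \omega^{2}$, with $\omega$ as in the proof of Thm.~\ref{thm:forms}.
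	Dominated convergence and~\eqref{eq:isometry} then give, for $g \in \cP$,
	\[
		0 = \langle F,g \rangle_{t} = \lim_{j} \langle F^{(j)},g \rangle_{t} = \lim_{j} \langle F^{(j)}, e^{tL}g \rangle = \langle F|_{T}, e^{tL}g \rangle .
	\]
	Since $e^{tL}\cP = \cP$ is dense, $F$ vanishes on $T$, and hence on $\TC$.
\end{proof}

\begin{proof}[Proof of Thms.~\ref{thm:scalar} and~\ref{thm:polynomials}]
	The isomorphism $\cB_{t}$ commutes with $W$, so it identifies the invariant subspaces.
	On invariant functions~\eqref{eq:norm} reduces to $\int_{\TC} |F|^{2} \nu_{t} \, dz$, and $\nu_{t}$ has the stated properties by Cors.~\ref{cor:G} and~\ref{cor:weight}.
	This proves Thm.~\ref{thm:scalar}.

	For $k \geq 0$ the $P_{\lambda}$ are an orthogonal basis of $\operatorname{L}^{2}(T,\delta_{k})^{W}$, with $LP_{\lambda} = |\lambda+\rho|^{2}P_{\lambda}$~\cite[\S~2]{Op}.
	Hence $\cB_{t}P_{\lambda} = e^{-t|\lambda+\rho|^{2}/2}P_{\lambda}$, and Thm.~\ref{thm:polynomials} follows from Thm.~\ref{thm:scalar}.
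\end{proof}

\end{document}
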